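# A parity rule for the dynamical resistivity of interacting fermions to a moving barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a harmonically trapped two-component Fermi mixture with contact coupling $g$, swept by a thin barrier of strength $U$. Simulations with up to four particles suggested that imbalance protects the ground state against this driving. We treat arbitrary particle numbers at large $U$ and show that the protection depends on their parity. At weak coupling the smallest gap scales as $U^{-p}$, and adiabaticity is lost at frequencies of order $U^{-2p}$. The exponent is $p=2$ for balanced attractive mixtures and for imbalanced mixtures with both numbers odd, and $p=1$ otherwise. The gap remains $O(U^{-2})$ for every attraction in the first family, and for all couplings outside a discrete set in the second. In particular, at weak repulsion the imbalanced $3+1$ mixture is far less resistant than the balanced $2+2$ mixture.

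## 1. Introduction

Dragging a barrier through a trapped gas is one of the simplest ways to drive an isolated quantum system. It has been used to generate Josephson currents in Fermi superfluids [1], and it is a natural tool for few-fermion mixtures, which can be prepared atom by atom [2, 3]. The basic question is how slowly the barrier must move for the system to stay in its instantaneous ground state.

For one particle the mechanism is well understood. A high barrier splits the trap, and the outcome is decided at avoided crossings between left and right levels. This has been used to design excitation protocols [4, 5] and was treated rigorously in [6]. Related cycles for interacting bosons were studied in [7], and Landau–Zener transitions of four fermions in a changing trap in [8]. Interactions can also force two atoms to tunnel together, in a slower second-order process [9].

The work closest to ours is that of Nandy and Sowiński [10]. They simulated mixtures of $1+1$, $2+1$, $3+1$ and $2+2$ fermions crossed by a Gaussian barrier of fixed shape. The balanced ground states became quasi-degenerate while the imbalanced ones stayed isolated, and they concluded that imbalanced systems resist the driving much better. We know of no analytical treatment of this problem.

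Here we determine the gap and the adiabatic threshold for all particle numbers, in the limit of a thin, high barrier. What matters is whether the particles can cross the barrier one at a time. The answer supports the conclusion of [10] for $2+1$ particles, but shows that for $3+1$ particles it fails once the barrier is high enough.

## 2. The Model

We consider $N_\uparrow\ge N_\downarrow\ge1$ fermions of equal mass, $N=N_\uparrow+N_\downarrow$, in oscillator units. The barrier sits at $a$, and coordinates $z_i=x_i-a$ are measured from it. Dropping the constant $Na^2/2$, the Hamiltonian is

$$
\mathcal H_U(a)=\sum_{i=1}^N\Big[-\tfrac12\partial_i^2+\tfrac12z_i^2+U\delta(z_i)\Big]+aX+g\sum_{i\in\uparrow,\,j\in\downarrow}\delta(z_i-z_j),\qquad X=\sum_i z_i. \tag{1}
$$

As in [10], the barrier moves as $a(t)=A\cos\omega t$ for one period $T=2\pi/\omega$. The state $\Psi(t)$ starts in the ground state $G(A)$, and we follow the fidelity

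$$
\mathcal F(t)=|\langle G(a(t)),\Psi(t)\rangle|^2 .
$$

We take $A>\sqrt{2N+1}$, and large enough that for $U=\infty$ and $a=A$ every ground state has all particles on the left. This is possible for any $g$, since a particle on the right costs about $A^2/2$.

By antisymmetry, a wave function is determined by its values in the *chamber* where the coordinates of each component are ordered. For finite $U$ the ground state is unique and positive there [11]. Thus every mixture has a nonzero gap, and only its size is in question.

In a balanced mixture, only states symmetric under exchange of the two components are ever populated, as noted in [10] for two particles. We call these states *accessible*. In an imbalanced mixture we count all states as accessible. Let $\Delta(a)$ be the gap to the first accessible excited state, and $\Delta_{\min}$ its minimum over $|a|\le A$.

Limits are taken as $U\to\infty$ with $\omega=\omega(U)\to0$. Constants do not depend on $U$ or $\omega$.

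**Theorem 1 (parity rule).** *For every $(N_\uparrow,N_\downarrow)$ there is $g_0>0$ such that the following holds for $0<|g|<g_0$. Define $p$ by the table.*

| Mixture | $g<0$ | $g>0$ |
|---|---|---|
| balanced | 2 | 1 |
| imbalanced, both numbers odd | 2 | 2 |
| imbalanced, not both odd | 1 | 1 |

*(a) $U^p\Delta_{\min}$ tends to a finite positive limit.*

*(b) $\mathcal F(t)\ge1-C\omega U^{2p}$ for all $0\le t\le T$.*

*(c) There are a constant $\Gamma>0$ and a fixed barrier position such that, if $\omega U^{2p-2}\to0$, the fidelity on first reaching that position is*

$$
\mathcal F=1-\exp\Big(-\frac{\Gamma}{\omega U^{2p}}\Big)+o(1). \tag{2}
$$

*For imbalanced mixtures with both numbers odd, (2) holds at $t=T/2$.*

The threshold frequency is therefore of order $U^{-2p}$. The second theorem goes beyond weak coupling.

**Theorem 2.**

*(a) For every mixture and every $g$, $\Delta_{\min}\le C/U$.*

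*(b) For every balanced mixture and every $g<0$, $\Delta_{\min}\le C/U^2$. Moreover, $\limsup\min_t\mathcal F\le\frac12$ whenever $\liminf\omega U^2>0$.*

*(c) For every imbalanced mixture with both numbers odd, and every $g$ outside a set with no finite accumulation point, $\Delta_{\min}\le C/U^2$. Moreover, $\limsup\min_t\mathcal F\le\frac12$ whenever $\omega U^4\to\infty$.*

*(d) If $N_\uparrow-N_\downarrow\le1$ and $g$ is large and positive, the conclusions of Theorem 1 hold with $p=1$.*

Replacing the $\delta$ barrier by a normalized Gaussian of width $\beta$, as in [10], changes the quadratic form by $O(U\sqrt\beta)$ in the energy norm. At fixed $U$ and $\omega$, the spectrum and ground state then converge as $\beta\to0$. So does the evolving state, as one sees by differentiating the overlap of the two solutions. Both theorems thus carry over to Gaussians whose width decreases fast enough.

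## 3. High-barrier spectrum

Let $\mathcal Q$ be the space of wave functions with $\|u\|_{\mathcal Q}^2=\|\nabla u\|^2+\||z|u\|^2<\infty$. Let $h$ be the quadratic form of (1) without the barrier, so that $h+C$ is equivalent to $\|\cdot\|_{\mathcal Q}^2$. Write $\gamma u$ for the collection of restrictions of $u$ to the planes $z_i=0$. The form of $\mathcal H_U$ is

$$
h_U(u,u')=h(u,u')+U\langle\gamma u,\gamma u'\rangle .
$$

As $U\to\infty$ it increases to the form of $\mathcal H_\infty$, which is $h$ on $\mathcal Q_\infty=\ker\gamma$. The spectra are discrete, so each eigenvalue converges, locally uniformly in $(a,g)$ by Dini's theorem. All stationary functions are taken real.

The impenetrable barrier cuts the chamber into convex *cells* $\mu=(n,m)$, with $n$ up and $m$ down particles on the left. The distance between two cells is $|n-n'|+|m-m'|$. Cells share a face exactly when they are at distance one, and we then call them *adjacent*. Each cell has a unique positive normalized ground state $\psi_\mu$, with energy $W_\mu(a,g)$. Primes on energies and states denote derivatives in $a$.

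**Lemma 1.** *There is $w_\mu\in\mathcal Q$ such that $q_\mu=\gamma w_\mu$ satisfies*

$$
h(u,\psi_\mu)=W_\mu\langle u,\psi_\mu\rangle-\langle\gamma u,q_\mu\rangle\qquad(u\in\mathcal Q). \tag{3}
$$

*The quantities $W_\mu,\psi_\mu,w_\mu$ are real-analytic in $(a,g)$. In the chamber, $q_\mu$ is positive almost everywhere on the barrier faces of $\mu$ and zero elsewhere. Hence $J_{\mu\nu}=\langle q_\mu,q_\nu\rangle$ is positive for equal or adjacent cells and zero otherwise.*

*Proof.* We remove the contact singularity with a Jastrow factor, a device familiar from Coulomb systems [12]. Put

$$
\Theta=-\frac g2\sum_{i\in\uparrow,\,j\in\downarrow}e^{-|z_i-z_j|}.
$$

Both $\Theta$ and $\nabla\Theta$ are bounded, and $\frac12\nabla^2\Theta=g\sum\delta(z_i-z_j)+\Theta$. Therefore

$$
e^{-\Theta}\mathcal H_\infty e^{\Theta}=\mathcal H_{\rm osc}+aX-\nabla\Theta\cdot\nabla-\Theta-\tfrac12|\nabla\Theta|^2, \tag{4}
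$$

where $\mathcal H_{\rm osc}$ is the oscillator with Dirichlet conditions on the planes $z_i=0$. The added terms are polynomial in $(a,g)$ and infinitesimally bounded relative to $\mathcal H_{\rm osc}$. So $W_\mu$ and $\tilde\psi=e^{-\Theta}\psi_\mu$ are analytic, the latter in the graph norm of $\mathcal H_{\rm osc}$ [13]. By odd reflection to the full-space oscillator, this norm controls $\partial_i\partial_j\tilde\psi$ and $z_i\partial_j\tilde\psi$ in $L^2$ of each orthant.

Let $R_i$ be the reflection $z_i\to-z_i$, and define

$$
w_\mu=e^\Theta\sum_i\tfrac12(1+R_i)\big[\operatorname{sgn}(z_i)\,\partial_i\tilde\psi\big].
$$

The $i$-th term of the sum is $H^1$ in each orthant and even in $z_i$. It vanishes on $z_j=0$ for $j\ne i$, where it is a tangential derivative of a vanishing function. It therefore has no jumps. The sum keeps the antisymmetry, so $w_\mu\in\mathcal Q$.

On $z_i=0$, $w_\mu$ equals half the jump of $\partial_i\psi_\mu$. Integration by parts in each orthant gives (3). Hopf's boundary lemma, applied away from the contact planes, gives the sign of $q_\mu$. ∎

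Large-coupling expansions of the next kind are known for the Robin Laplacian [14]. We need a many-body version, including the sign of the second-order term.

**Lemma 2.** *Fix $(a_*,g_*)$, and let $M$ be the set of cells of lowest energy $E_*$ there. For nearby $(a,g)$ and large $U$, the lowest $|M|$ eigenvalues of $\mathcal H_U$ are uniformly separated from the rest. Their eigenspace has an orthonormal basis $e_\mu$, with $\|e_\mu-\psi_\mu\|_{\mathcal Q}\le C/U$ and $\|e_\mu'\|\le C$, in which $\mathcal H_U$ has the matrix*

$$
\mathsf H_{\mu\nu}=W_\mu\delta_{\mu\nu}-\frac{J_{\mu\nu}}U+\frac{B_{\mu\nu}}{U^2},\qquad|B_{\mu\nu}|\le C. \tag{5}
$$

*If $M=\{\mu,\nu\}$ consists of two cells at distance two, then $B_{\mu\nu}$ has a strictly negative limit as $(a,g,U)\to(a_*,g_*,\infty)$.*

*Proof.* The separation follows from convergence of the eigenvalues. Let $P$ be the spectral projection on the lowest $|M|$ states. It is uniformly bounded from $L^2$ to $\mathcal Q$. We may take each $w_\mu$ orthogonal to all $\psi_\nu$, $\nu\in M$, since these have zero trace.

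*The basis.* Put $\xi=\psi_\mu+w_\mu/U$. By (3),

$$
(h_U-W_\mu)(u,\xi)=U^{-1}(h-W_\mu)(u,w_\mu).
$$

Choose $u=(1-P)\xi$. The left side is then at least $C^{-1}\|u\|_{\mathcal Q}^2$, so $\|u\|_{\mathcal Q}\le C/U$. Hence

$$
\chi_\mu:=P\psi_\mu=\psi_\mu+\eta_\mu/U,\qquad\|\eta_\mu\|_{\mathcal Q}\le C.
$$

The Gram matrix of the $\chi_\mu$ is $\mathsf G=1+O(U^{-2})$, and we set $e=\chi\mathsf G^{-1/2}$. Since $X^2\le C(\mathcal H_U+C)$, the Riesz formula bounds $P'$, and hence $e_\mu'$.

*The matrix.* Let $r_\mu=U(\mathcal H_U-W_\mu)\chi_\mu$, which lies in the range of $P$. For $u$ in that range, (3) gives

$$
\langle u,r_\mu\rangle=-U\langle\gamma u,q_\mu\rangle=h(u,w_\mu)-\langle\mathcal H_Uu,w_\mu\rangle . \tag{6}
$$

Thus $\|r_\mu\|\le C$. For arbitrary $u\in\mathcal Q$, the definition of $r_\mu$ and (3) give

$$
(h-W_\mu)(u,\eta_\mu)+U\langle\gamma u,\gamma\eta_\mu-q_\mu\rangle=\langle u,r_\mu\rangle . \tag{7}
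$$

The first equality in (6) yields $\langle\chi_\mu,(\mathcal H_U-W_\nu)\chi_\nu\rangle=-U^{-1}\langle\gamma\eta_\mu,q_\nu\rangle$. We evaluate this using (7) with $u=w_\nu$. Here $\langle w_\nu,r_\mu\rangle=O(1/U)$, because $Pw_\nu=O(1/U)$. Multiplying on both sides by $\mathsf G^{-1/2}$, we obtain (5) with

$$
B_{\mu\nu}=(h-W_\mu)(w_\nu,\eta_\mu)+O(|a-a_*|+|g-g_*|+U^{-1}).
$$

*The limit.* Let $\zeta_\mu$ be a weak limit point of $\eta_\mu$ in $\mathcal Q$, and put $k=h-E_*$ at $(a_*,g_*)$. Taking $u=\eta_\mu-w_\mu$ in (7) shows that $\gamma\zeta_\mu=q_\mu$. The function $\zeta_\mu$ is orthogonal to the $\psi_\nu$, $\nu\in M$. By (7), $k(u,\zeta_\mu)=0$ for every $u\in\mathcal Q_\infty$ orthogonal to them.

The form $k$ is coercive on this subspace, so $\zeta_\mu$ is unique. Since $w_\nu-\zeta_\nu$ belongs to the subspace, $B_{\mu\nu}\to k(\zeta_\nu,\zeta_\mu)$.

*The sign.* The problem for $\zeta_\mu$ decouples cell by cell, and $\zeta_\mu$ vanishes outside $\mu$ and its neighbours. For $\mu,\nu$ at distance two, only their common neighbours contribute to $k(\zeta_\nu,\zeta_\mu)$. There is at least one such cell.

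Work in one of them. Its ground energy exceeds $E_*$, so $\zeta_\mu$ is the unique minimizer of $k$ with its boundary values. These values are nonnegative, so $|\zeta_\mu|$ is also a minimizer and $\zeta_\mu\ge0$. Harnack's inequality applied to (4) gives $\zeta_\mu>0$ inside the cell. The same holds for $\zeta_\nu$.

The two sets of boundary values live on different faces. Hence $|\zeta_\mu-\zeta_\nu|$ has the same boundary values as the minimizer $\zeta_\mu+\zeta_\nu$, but differs from it. Writing $k[u]=k(u,u)$, we get

$$
k[\zeta_\mu+\zeta_\nu]<k[|\zeta_\mu-\zeta_\nu|]=k[\zeta_\mu-\zeta_\nu].
$$

Each common neighbour thus makes a strictly negative contribution. ∎

In a balanced mixture the construction respects the exchange of components, so (5) can be restricted to accessible states. The cells $(n,m)$ and $(m,n)$ then give a single accessible branch.

*Proof of Theorem 2(a).* The all-left cell is lowest at $a=A$, but by mirror symmetry it is not lowest at $-A$. At some point it therefore ties for the minimum with another accessible branch. There (5) gives $\Delta\le C/U$. ∎

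## 4. Passage through a crossing

Write $\Psi=e^{i\dot aX}\Phi$ in the coordinates $z$. Substitution in the Schrödinger equation gives, up to an overall phase,

$$
i\dot\Phi=\mathcal H_U(b(t))\Phi,\qquad b=a+\ddot a=(1-\omega^2)a .
$$

These operators have a common domain, so the evolution is well defined. Let $\alpha(t)$ be the amplitude of $G(b(t))$ in $\Phi(t)$, with the dynamical phase removed. The following estimate is a form of the adiabatic theorem [15].

**Lemma 3.** *On any time interval within one period,*

$$
|\alpha(t_2)-\alpha(t_1)|\le C\omega\Big(\max\Delta^{-2}+\int\Delta^{-3}\,|db|\Big), \tag{8}
$$

*where $\Delta$ is evaluated at $b(t)$. Moreover, $|\sqrt{\mathcal F}-|\alpha||\le C\omega+C\omega^2/\min\Delta$, with the minimum taken between $a(t)$ and $b(t)$.*

*Proof.* Let $E$ be the ground energy and $S$ the reduced resolvent at $E$ in the accessible space. Then $\|XG\|\le C$ and $\|XS\|\le C/\Delta$. We have

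$$
G'=-SXG,\qquad S'=-S(X-E')S-|SG'\rangle\langle G|-|G\rangle\langle SG'| .
$$

Hence $Y=SG'$ satisfies $\|Y\|\le C\Delta^{-2}$ and $\|Y'\|\le C\Delta^{-3}$.

With the dynamical phase removed, $i\dot\Phi=(\mathcal H_U-E)\Phi$. Thus $\dot\alpha=\dot b\langle G',\Phi\rangle=i\dot b\langle Y,\dot\Phi\rangle$. Integrating by parts, with $|\dot b|\le C\omega$ and $\int|\ddot b|\,dt\le C\omega$, gives (8). The last claim follows from $\|(e^{-i\dot aX}-1)G\|\le C\omega$ and $\|G'\|\le C/\Delta$. ∎

Call a mixture *regular* if the lowest accessible level of $\mathcal H_\infty$ on $[-A,A]$ is simple except at finitely many interior points. At each of these, exactly two accessible branches must cross, with different slopes. They must belong either to adjacent cells (a crossing of *order 1*), or to the only two lowest cells, at distance two (*order 2*).

**Proposition 4.** *A regular mixture satisfies (a)–(c) of Theorem 1, with $p$ the largest order of its crossings. Formula (2) holds at every fixed non-crossing position after the first crossing of order $p$ and before the next one. If there is no other crossing of order $p$, it holds at $t=T/2$.*

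*Proof.* Consider a crossing $a_*$ of order $l$, at which the slopes differ by $v>0$. Up to a scalar, the accessible part of (5) is $d(a)\sigma_z-j(a)\sigma_x$. Lemmas 1 and 2 give $j=(J+o(1))U^{-l}$ as $(a,U)\to(a_*,\infty)$, for some $J>0$. Also

$$
\mathsf H_{\mu\mu}'=\langle e_\mu,Xe_\mu\rangle+2\mathsf H_{\mu\nu}\langle e_\mu',e_\nu\rangle=W_\mu'+O(1/U).
$$

So $2|d'|=v+o(1)$, and $d$ has a single zero $a_U=a_*+O(1/U)$. The gap $\Delta=2\sqrt{d^2+j^2}$ therefore has minimum $(2J+o(1))U^{-l}$ near $a_*$, and on a fixed neighbourhood

$$
\Delta(a)\ge C^{-1}\big(|a-a_U|+U^{-l}\big). \tag{9}
$$

Away from the crossings $\Delta$ is bounded below. This proves (a). By (8) and (9), each passage changes $\alpha$ by at most $C\omega U^{2l}$, which proves (b).

For (c), let $a_*$ be the first crossing of order $p$. Crossings of lower order change $\alpha$ by $o(1)$. Passing to a subsequence, assume that $JU^{-p}\omega^{-1/2}\to\kappa\in[0,\infty]$. If $\kappa=\infty$, then (2) follows from (b).

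Otherwise consider the window $|b-a_U|\le R\sqrt\omega$. By (8) and (9), the approach to this window and the departure from it change $\alpha$ by at most $C/R^2+o(1)$. Inside it, the amplitudes $c_\mu=\langle e_\mu(b),\Phi\rangle$ obey $i\dot c=\mathsf Hc+O(\omega)$.

Let $t_*$ be the time at which $b=a_U$, and put $s=\sqrt\omega\,(t-t_*)$. After removal of the scalar, the equation converges on the window to

$$
i\partial_sc=\Big(\pm\tfrac12v\sqrt{A^2-a_*^2}\;s\,\sigma_z-\kappa\sigma_x\Big)c .
$$

Now let $R\to\infty$. The Landau–Zener formula [16] states that the Hamiltonian $\frac12\lambda s\sigma_z-\kappa\sigma_x$ takes its lower level to its upper level with probability $e^{-2\pi\kappa^2/|\lambda|}$. This gives (2) along every such subsequence, with

$$
\Gamma=\frac{2\pi J^2}{v\sqrt{A^2-a_*^2}}. \tag{10}
$$

∎

At general coupling we cannot check regularity, and we use a weaker criterion. Write $D_\mu=W_\mu-J_{\mu\mu}/U$.

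**Lemma 5.** *Suppose that at $a_*\in(-A,A)$ no two cells of $M$ are adjacent, and all $e_\mu$ are accessible. Let $M=M_+\cup M_-$ be a partition. Suppose that for a small $\epsilon>0$, which may depend on $U$,*

$$
U^2\Big(\min_{M_\mp}D_\mu-\min_{M_\pm}D_\mu\Big)\to+\infty\quad\text{at }a=a_*\pm\epsilon .
$$

*Then $\Delta_{\min}\le C/U^2$ and, with $C$ independent of $\epsilon$,*

$$
\min_t\mathcal F\le\tfrac12+C\epsilon\Big(1+\frac1{\omega U^2}\Big)+o(1).
$$

*Proof.* By (5), $\mathsf H=\operatorname{diag}(D_\mu)+O(U^{-2})$. The two minima are equal at some intermediate point, where the gap is $O(U^{-2})$.

The weights $n_\pm=\sum_{M_\pm}|c_\mu|^2$ satisfy $n_++n_-\le1$ and $|\dot n_\pm|\le C(U^{-2}+\omega)$. At $a=a_*\pm\epsilon$ the ground state lies within $o(1)$ of the span of the $e_\mu$ with $\mu\in M_\pm$. Hence $\mathcal F\le n_\pm+o(1)$ there. The barrier moves between these two points in a time at most $C\epsilon/\omega$. Adding the two inequalities proves the claim. ∎

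## 5. Free and fermionized systems

Let $\varphi_K$ be the normalized oscillator eigenfunction with $K$ nodes. These nodes lie in $|x|<\sqrt{2K+1}$. Let $\ell_k(a)$ and $\rho_k(a)$ be the one-particle levels to the left and right of a hard wall at $a$. Write $f_K(n;a)$ for the lowest energy of $K$ spinless fermions with $n$ of them on the left. Then

$$
f_K(n+1;a)-f_K(n;a)=\ell_{n+1}(a)-\rho_{K-n}(a). \tag{11}
$$

This difference increases strictly with $n$. Its derivative in $a$ is minus half the sum of the squared slopes of the two orbitals at the wall, and is thus negative.

The difference vanishes exactly when the two orbitals can be joined into an oscillator eigenfunction. That function has $n+1+(K-n-1)=K$ nodes. So the optimal $n$ is unique except at the nodes of $\varphi_K$, where two consecutive values cross with different slopes.

At $a=0$ the $k$-th orbital on either side is a restriction of $\sqrt2\,\varphi_{2k-1}$. Hence $-\ell_k'(0)=\rho_k'(0)=s_{2k-1}$, where

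$$
s_K=\varphi_K'(0)^2=\frac2{\sqrt\pi}\,\frac{K!!}{(K-1)!!}\qquad(K\text{ odd}) \tag{12}
$$

increases strictly with $K$.

The cell energies are known in two limits:

$$
W_{nm}\big|_{g=0}=f_{N_\uparrow}(n;a)+f_{N_\downarrow}(m;a),\qquad\lim_{g\to+\infty}W_{nm}=f_N(n+m;a). \tag{13}
$$

The second is fermionization [17]. By monotone convergence the contact planes become hard walls, and each ordering of the particles gives the spinless problem. The functions $W_{nm}$ are concave in $a$ and their limit is smooth, so their first derivatives also converge locally uniformly.

Now let $g$ be small. Away from the nodes of $\varphi_{N_\uparrow}$ and $\varphi_{N_\downarrow}$, the lowest cell remains unique. Near a node of only one of them, two adjacent cells compete, and the implicit function theorem gives a single crossing of order 1.

Near a common node four cells compete. Denote their energies by $W^{\sigma\tau}$. Here $\sigma=1$ if the up particle at the Fermi level is on the left and $\sigma=0$ if it is on the right, and $\tau$ describes the down particle in the same way. On a fixed neighbourhood of the node, $W^{1\tau}-W^{0\tau}$ and $W^{\sigma1}-W^{\sigma0}$ have negative slopes and change sign. First-order perturbation theory gives

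$$
W^{11}+W^{00}-W^{10}-W^{01}=g(I_L+I_R)+O(g^2). \tag{14}
$$

Here $I_L>0$ is the integral of the product of the densities of the two left Fermi-level orbitals, and $I_R>0$ is its right counterpart.

## 6. Spin-balanced systems

*Proof of Theorem 1 for $N_\uparrow=N_\downarrow$.* Every node is common, and $W^{10}=W^{01}$ is a single accessible branch.

If $g<0$, (14) shows that this branch is never lowest. The branches $11$ and $00$ then cross directly, in a crossing of order 2.

If $g>0$, we have $W^{11}-W^{10}>W^{10}-W^{00}$. Both sides decrease with $a$, so their zeros are distinct. As the barrier moves left, the ground state passes through $11\to10\to00$ in two crossings of order 1.

In both cases the mixture is regular, and Proposition 4 applies. ∎

For arbitrary attraction we use Lieb's spin-reflection argument [18], which is known to give energy inequalities of the following type in lattice models [19].

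*Proof of Theorem 2(b).* Take a real Schmidt decomposition $\psi_{nm}=\sum_k\lambda_k\,u_k\otimes\hat u_k$ between the two components, with $\lambda_k>0$. Let $\varrho_{kl}(z)$ and $\hat\varrho_{kl}(z)$ be the matrix elements of the density operator between the $u_k$ and between the $\hat u_k$. The interaction energy is $g\sum_{kl}\lambda_k\lambda_l\int\varrho_{kl}\hat\varrho_{kl}\,dz$.

Use $\sum_k\lambda_ku_k\otimes u_k$ and $\sum_k\lambda_k\hat u_k\otimes\hat u_k$ as trial states in the cells $(n,n)$ and $(m,m)$. All three series converge in $\mathcal Q$. The one-body energies of the trial states add up to twice that of $\psi_{nm}$. Therefore

$$
2W_{nm}-W_{nn}-W_{mm}\ge|g|\sum_{k,l}\lambda_k\lambda_l\int(\varrho_{kl}-\hat\varrho_{kl})^2\,dz .
$$

The right side is positive for $n\ne m$, since $\varrho_{11}$ and $\hat\varrho_{11}$ have integrals $n$ and $m$ over $z<0$. Thus every lowest cell has the form $(n,n)$. Such cells are accessible, and no two are adjacent.

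Let $a_*$ be the infimum of those $a$ for which the all-left cell is lowest throughout $[a,A]$. The differences between its energy and the other cell energies are analytic and nonzero at $A$, so their zeros are isolated. For every small $\epsilon>0$, the all-left cell is therefore the unique lowest cell at $a_*+\epsilon$ and is not lowest at $a_*-\epsilon$. Apply Lemma 5 with $M_+$ consisting of this cell. Let $U\to\infty$ and then $\epsilon\to0$. ∎

*Proof of Theorem 2(d).* We use the Lieb–Mattis theorem [11]: for a fixed number of particles on an interval, the ground energy increases strictly with the difference between the numbers of up and down particles.

If $N_\uparrow-N_\downarrow\le1$, then for each number $k$ of particles on the left this difference can be minimized on both sides at once. This selects exactly one accessible branch for each $k$, and consecutive branches belong to adjacent cells.

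By (13), these branches and their slopes converge to those of $f_N(k;a)$ as $g\to\infty$. By (11), the limiting ground-state crossings involve consecutive $k$ and have different slopes. For large $g$ the mixture is thus regular, with all crossings of order 1. ∎

## 7. Spin-imbalanced systems

For $N_\uparrow\ne N_\downarrow$ we need to know when $\varphi_{N_\uparrow}$ and $\varphi_{N_\downarrow}$ share a node. Two Hermite polynomials of different degrees have a common zero only if both degrees are odd, and then only at the origin. This is Lemma 3.1 of [20], a consequence of Schur's irreducibility theorem [21].

*Proof of Theorem 1 for $N_\uparrow>N_\downarrow$.* If the two numbers are not both odd, there is no common node. By Section 5, the mixture is regular and all crossings have order 1.

If both are odd, the only common node is $a=0$. Write $s_\uparrow=s_{N_\uparrow}$ and $s_\downarrow=s_{N_\downarrow}$, so that $s_\uparrow>s_\downarrow$. At $a=g=0$, moving the up particle to the left changes the slope by $-2s_\uparrow$, and moving the down particle changes it by $-2s_\downarrow$. On a fixed neighbourhood of the origin we thus have

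$$
(W^{11})'<(W^{10})'<(W^{01})'<(W^{00})' .
$$

Mirror symmetry gives $W^{11}(a)=W^{00}(-a)$ and $W^{10}(a)=W^{01}(-a)$. At $a=0$, (14) becomes

$$
W^{11}-W^{10}=2gI+O(g^2),\qquad I=\int_{\mathbb R}\varphi_{N_\uparrow}^2\varphi_{N_\downarrow}^2\,dx .
$$

For $g<0$, the branch $11$ is lowest for $a>0$ and $00$ for $a<0$. They cross at the origin with order 2, and a pair has to tunnel.

For $g>0$, the branches $10$ and $01$ are lowest at the origin and cross there with order 2. Now two particles of opposite spin have to exchange sides. For $a>0$, the branch $10$ lies below $01$ and $00$ and is crossed once by $11$, with order 1. The side $a<0$ is the mirror image.

In both cases the mixture is regular and has exactly one crossing of order 2. Proposition 4 completes the proof. ∎

*Proof of Theorem 2(c).* Exclude those $g$ for which, at $a=0$, two adjacent cells have equal energy or some slope $W_\mu'$ vanishes. These are the zeros of finitely many functions analytic on the real line. It is enough to show that none of them vanishes identically.

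For adjacent cells, the energy difference tends as $g\to\infty$ to a difference (11) with $K=N$. This is nonzero, because $N$ is even and so $\varphi_N(0)\ne0$.

For the slopes, put $\Sigma(n)=\sum_{k\le n}s_{2k-1}$. This function is strictly increasing and strictly convex. For the cell $(n,m)$, let $\bar n=N_\uparrow-n$ and $\bar m=N_\downarrow-m$.

- If $n+m\ne\bar n+\bar m$, the slope tends to $\Sigma(\bar n+\bar m)-\Sigma(n+m)\ne0$ as $g\to\infty$.
- Otherwise its value at $g=0$ is $\Sigma(\bar n)+\Sigma(\bar m)-\Sigma(n)-\Sigma(m)$. By strict convexity this vanishes only if $\{n,m\}=\{\bar n,\bar m\}$. But $n=\bar n$ is impossible for odd $N_\uparrow$, while $n=\bar m$ and $m=\bar n$ would force $N_\uparrow=N_\downarrow$.

For any remaining $g$, let $M_+$ and $M_-$ be the lowest cells at $a=0$ with negative and positive slope, respectively. Mirror reflection exchanges the two sets, so the minima of $D_\mu$ over them agree at $a=0$. Since $D_\mu'=W_\mu'+O(1/U)$, these minima differ by at least $\epsilon/C$ at $a=\pm\epsilon$, with the signs required in Lemma 5.

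Take $\epsilon=R/U^2$ with $1\ll R\ll U^2$. This gives the gap bound. If $\omega U^4\to\infty$, we can also arrange $R\ll\omega U^4$, which gives the fidelity bound. ∎

Finally we compute how the gap of an imbalanced odd–odd mixture collapses. Apply Lemma 2 at $a_*=g_*=0$, where $M$ consists of the four cells. At $a=0$, mirror symmetry gives (5) the form

$$
\mathsf H=\text{scalar}+u\,\sigma_z\tau_z-j_\uparrow\sigma_x-j_\downarrow\tau_x+O(U^{-2}).
$$

At $g=0$ the $\psi_\mu$ are Slater determinants, and each Fermi-level orbital has boundary amplitude $q=\sqrt{s_\sigma/2}$. Hence the $J_{\mu\mu}$ are all equal, and the hopping elements are $s_\sigma/2$. By analyticity, $u=gI$ and $j_\sigma=s_\sigma/2U$, up to relative errors $O(|g|+U^{-1})$.

The explicit part of $\mathsf H$ commutes with $\sigma_x\tau_x$. Apart from the scalar, its eigenvalues are $\pm\sqrt{u^2+(j_\uparrow\pm j_\downarrow)^2}$. Its gap is of order $[U(1+|g|U)]^{-1}$, so the remainder is again a relative error $O(|g|+U^{-1})$. Thus, uniformly for small $|g|$ and large $U$,

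$$
\Delta(0)=\big(1+O(|g|+U^{-1})\big)\left[\sqrt{g^2I^2+\frac{(s_\uparrow+s_\downarrow)^2}{4U^2}}-\sqrt{g^2I^2+\frac{(s_\uparrow-s_\downarrow)^2}{4U^2}}\right]. \tag{15}
$$

Letting $U\to\infty$ determines $J$. Together with the slopes above, this fixes the constant (10), in which $a_*=0$:

$$
J=\frac{s_\uparrow s_\downarrow}{4|g|I}\,(1+O(g)),\qquad v=2\big(s_\uparrow-\operatorname{sgn}(g)\,s_\downarrow\big)+O(g).
$$

For $3+1$ particles, $s_\uparrow=3/\sqrt\pi$, $s_\downarrow=2/\sqrt\pi$ and $I=11/(32\sqrt{2\pi})$. Hence

$$
\lim_{U\to\infty}U^2\Delta_{\min}=\frac{96}{11|g|}\sqrt{\frac2\pi}\,(1+O(g)).
$$

By (15), this law sets in only beyond $|g|U\approx(s_\uparrow+s_\downarrow)/2I=80\sqrt2/11\approx10$. The simulations of [10] used $U=4$ and a finite width. They lie outside the range controlled here, but the large crossover value suggests why they showed an isolated ground state.

## 8. Conclusions

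A mixture follows a high barrier up to frequencies of order $U^{-2}$ when its particles can cross one at a time. When two must cross together, the threshold falls to $U^{-4}$. At weak coupling we have classified all particle numbers. Imbalance removes the two-particle crossings unless both numbers are odd, while in a balanced mixture repulsion removes them.

The resulting order of stability can be the reverse of that inferred from the simulations. At weak repulsion and $U^{-4}\ll\omega\ll U^{-2}$, the balanced $2+2$ mixture keeps a fidelity tending to one throughout the period. After a single sweep under the same conditions, the fidelity of the imbalanced $3+1$ mixture tends to zero.

The small gaps of balanced attractive and imbalanced odd–odd mixtures persist beyond weak coupling, as Theorem 2 shows. We have not classified the other mixtures at intermediate coupling, estimated $g_0$ for large particle numbers, or treated barriers of fixed width.
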